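\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Ver}{\mathrm{Ver}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}

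\title{Quotients and torsors in Verlinde categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic $p$ the Verlinde categories $\Ver_{p^n}$ extend the category of super-vector spaces, and each carries its own algebraic geometry. We reduce the quotient problem in these geometries to the classical one. Every flat groupoid of affine schemes of finite type is shown to be equivalent to a smooth groupoid. It therefore has an underlying classical Artin stack, and it has an adequate moduli space if and only if that stack has one. Consequently free actions have algebraic spaces as quotients, and the theorems of Keel--Mori and of Mumford hold. Torsors under a group $G$ over affine schemes are proved to correspond to ordinary torsors exactly when $G$ is smooth.
\end{abstract}

\maketitle

\section{Introduction---conventions and main theorems}

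We fix an algebraically closed field $k$ of characteristic $p\ge0$, and a finite symmetric tensor category $\cC$ over $k$ which satisfies Coulembier's conditions \cite{Co1}:
\begin{itemize}
\item[(GR)] every non-zero morphism $X\to\one$ has a symmetric power which splits;
\item[(MN1)] $\Sym L$ has finite length for every simple object $L\not\simeq\one$;
\item[(MN2)] every non-split morphism $\one\to X$ has a symmetric power which is zero.
\end{itemize}
For $p=0$ this leaves only vector spaces and super-vector spaces \cite{De,CEO}. For $p>0$ the conditions hold, by \cite{Co3,CFNO}, for all the Verlinde categories $\Ver_{p^n}$ of \cite{BEO} and their tensor subcategories. These include super-vector spaces for odd $p$, and their substitute $\Ver_4^+$ for $p=2$. Every finite symmetric tensor category in characteristic $p>0$ has a fibre functor to some $\Ver_{p^n}$ \cite{CF}.

Masuoka, Oe and Takahashi \cite{MOT} proved two results on smooth super-groups and smooth super-schemes. A free quotient exists as soon as the ordinary quotient does, and torsors over an affine base are classified by ordinary torsors. We determine how far this principle reaches, allowing singular schemes, non-trivial stabilizers, flat groupoids in place of actions, and every $\cC$ as above.

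\subsection{Geometry in $\cC$}
An object of $\Ind\cC$ is \emph{ordinary} if it is a sum of copies of $\one$, that is, a vector space. We write $M_0=\Hom(\one,M)$ for the largest ordinary subobject of $M$. An \emph{algebra} is a finitely generated commutative algebra in $\Ind\cC$, unless stated otherwise, and \emph{affine schemes} form the opposite category. An algebra $A$ has a largest ordinary quotient $\ol A$, whose reduction we denote by $A_\red$. Accordingly a scheme $X$, in the sense of \cite{Co2}, has a \emph{body} $\ol X$ and a \emph{reduction} $X_\red$. All schemes are assumed to be of finite type and to have affine diagonal. For $W\in\cC$ we put $\bA_W=\Spec\Sym W$.

\begin{definition}\label{Dsm}
An algebra map $A\to B$ is \emph{\'etale} if $B\simeq A\ot_{A_0}S$ for an \'etale $A_0$-algebra $S$. A morphism $X\to Y$ of affine schemes is \emph{smooth at} $x\in X(k)$ if on a neighbourhood of $x$ it is the composite of an \'etale morphism to $Y\times\bA_W$ with the projection, where $W$ is a \emph{projective} object of $\cC$. It is \emph{smooth} if it is so at every $x$.
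\end{definition}

Proposition \ref{Psm} shows that this is equivalent to the infinitesimal lifting property. A module is \emph{flat} if tensoring with it is exact. Stacks are taken on the category of affine schemes, the coverings being the finite, jointly faithfully flat families.

\begin{definition}
An \emph{algebraic stack} is a stack $\cX\simeq[U/R]$, where $s,t:R\rightrightarrows U$ is a groupoid of affine schemes with $s,t$ flat. The groupoid is a \emph{presentation} of $\cX$; it is called smooth or \'etale if $s$ is so. We say that $\cX$ has \emph{finite inertia} (resp., \emph{trivial stabilizers}) if $R\times_{U\times U}U\to U$ is finite (resp., an isomorphism). An \emph{algebraic space} is an algebraic stack with trivial stabilizers and an \'etale presentation.
\end{definition}

Thus our stacks, too, are of finite type and have affine diagonal. The basic example is $[X/G]$, where an affine algebraic group $G$ in $\cC$ acts on a scheme $X$.

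\subsection{The first main theorem}
This extends Artin's theorem on flat groupoids \cite[Theorem 6.1]{Ar} to $\cC$.

\begin{theorem}\label{TA}
Let $\cX$ be an algebraic stack in $\cC$.
\begin{itemize}
\item[(1)] $\cX$ has a smooth presentation. The restriction $\ol\cX$ of $\cX$ to ordinary algebras is a classical Artin stack of finite type; we denote its reduction by $\cX_\red$.
\item[(2)] If $\cX$ has trivial stabilizers, then it is an algebraic space. It is a scheme \textup{(}resp., an affine scheme\textup{)} if and only if $\cX_\red$ is.
\end{itemize}
\end{theorem}

\begin{corollary}\label{CA}
Let an affine algebraic group $G$ act freely on a scheme $X$ in $\cC$. Then the quotient sheaf $X/G$ is an algebraic space. It is a scheme \textup{(}resp., an affine scheme\textup{)} if and only if $X_\red/G_\red$ is.
\end{corollary}

\begin{rem}
For super-vector spaces, with $G$ and $X$ smooth, the criterion for being a scheme is \cite[Theorem 1.9]{MOT}; that theorem allows other base fields and locally Noetherian $X$. Homogeneous spaces were constructed by Masuoka and Zubkov \cite{MZ} in the super case, and by Coulembier and Sherman \cite{CS} in all categories with (GR), (MN1), (MN2), finite or not. Beyond the super case we know of no earlier existence theorem for quotients of general actions.
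\end{rem}

The next example shows why even the existence of the classical stack $\ol\cX$ requires a proof.

\begin{example}\label{EX}
An algebra in $\Ver_4^+$ is a $k$-algebra with a derivation $d$ such that $d^2=0$ and $ab+ba=db\,da$.

(1) Let $H=k[\lambda][x,y]/(x^4,y^2)$ with $d=\lambda y\,\partial_x$. With $x,y$ primitive, $H$ is a flat Hopf algebra over $k[\lambda]$. Its body $H/(\lambda y)$ has $\lambda$-torsion. So the body of a flat groupoid need not be flat.

(2) Let $X=\Spec k[x,y]/(y^2)$ with $dx=y$, and let $\Ga$ act by translating $x$. Then $X$ is a $\Ga$-torsor over $\Spec k[y]/(y^2)$. It has no section, and $\ol{X/\Ga}\ne\ol X/\Ga$; compare \cite{CS}.
\end{example}

\subsection{The second main theorem}
Global sections $\Gamma(\cX,-)$ take values in $\Ind\cC$. Following Alper \cite{Al}, we call $\cX$ \emph{adequately affine} if for every surjection $E\to E'$ of quasi-coherent algebras of finite type, each element of $\Gamma(\cX,E')_0$ has a power which lifts to $\Gamma(\cX,E)_0$. A morphism $\cX\to Y$ to an algebraic space is an \emph{adequate moduli space} if, for some \'etale presentation $\Spec B\to Y$, the stack $\cX\times_Y\Spec B$ is adequately affine and has $B$ as its algebra of global functions.

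\begin{theorem}\label{TB}
Assume $p>0$. An algebraic stack $\cX$ in $\cC$ has an adequate moduli space if and only if the classical stack $\cX_\red$ has one, say $Z$. In that case there is an adequate moduli space $\pi:\cX\to Y$, of finite type, such that
\begin{itemize}
\item[(1)] $\pi$ is initial among the morphisms from $\cX$ to algebraic spaces;
\item[(2)] $\pi_*$ preserves coherent sheaves;
\item[(3)] $Z\to Y_\red$ is a finite universal homeomorphism, and $Y$ is a scheme \textup{(}resp., affine\textup{)} if and only if $Z$ is.
\end{itemize}
For $\cX=[X/G]$ the same holds with $[X_\red/G_\red]$ in place of $\cX_\red$.
\end{theorem}

So every classical existence theorem for adequate moduli spaces carries over to $\cC$. We record those of Keel--Mori \cite{KM} and of geometric invariant theory. A \emph{good quotient} is an affine invariant morphism to a scheme whose structure sheaf is the sheaf of invariants.

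\begin{corollary}\label{CB}
Assume $p>0$.
\begin{itemize}
\item[(1)] An algebraic stack with finite inertia has a coarse moduli space: a morphism to an algebraic space which is initial among such morphisms and is bijective on isomorphism classes of $k$-points.
\item[(2)] Let $G$ act on $X$, with $G_\red$ reductive. If $X_\red$ has a good quotient by $G_\red$, then $X$ has a good quotient by $G$.
\end{itemize}
\end{corollary}

\begin{rem}
Peng \cite{Pe} proved the Keel--Mori theorem for Deligne--Mumford superstacks over $\mathbb{Z}[1/2]$, and showed that odd stabilizers can obstruct it. By Part 1 there is no obstruction in positive characteristic, under our finiteness conventions. The assumption $p>0$ is needed. Indeed, let $p=0$ and let the odd additive group act on $k[x,\theta]$ through $\theta\,\partial_x$. The reduced stack is the affine line, but the algebra of invariants $k\oplus\theta k[x]$ has a single point and is not finitely generated.
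\end{rem}

\subsection{The third main theorem}
Let $H^1(Y,G)$ be the set of isomorphism classes of $G$-torsors over $Y$ in $\cC$. We write $H^1_{\mathrm{cl}}$ for the corresponding set in classical geometry.

\begin{theorem}\label{TC}
Let $G$ be an affine algebraic group in $\cC$.
\begin{itemize}
\item[(1)] For every scheme $Y$ we have $H^1(Y_\red,G)=H^1_{\mathrm{cl}}(Y_\red,\ol G)$.
\item[(2)] The following are equivalent:
\begin{itemize}
\item[(a)] $G$ is smooth;
\item[(b)] $H^1(Y,G)\to H^1_{\mathrm{cl}}(Y_\red,\ol G)$ is bijective for every affine scheme $Y$;
\item[(c)] every $G$-torsor over a scheme with a single point is trivial.
\end{itemize}
If they hold, then $X\mapsto\ol X$ gives a bijection $H^1(Y,G)\to H^1_{\mathrm{cl}}(\ol Y,\ol G)$ for every affine $Y$.
\end{itemize}
\end{theorem}

\begin{rem}
For super-vector spaces and smooth $Y$ the last bijection is \cite[Theorem 1.4]{MOT}. The group $\mathrm{GL}(Q)$ is smooth for projective $Q$. If $\cC$ is not semisimple, then $\one$ is not projective, so that the ordinary groups $\Ga$ and $\mathrm{GL}_n$ are \emph{not} smooth. This explains Example \ref{EX} (2), and shows that Hilbert's Theorem 90 then fails over Artinian algebras.
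\end{rem}

\subsection{Organization of the paper and further remarks}
Section \ref{SP} develops the commutative algebra we need, and Section \ref{SH} treats the affine situation in the language of Hopf algebroids. The three theorems are proved in Sections \ref{SA}--\ref{SC}.

The idea of obtaining a smooth presentation from finite flat quasi-sections is Artin's; see also To\"en \cite{To}. Classically one cuts them out by regular sequences and rigidifies them by bases. In $\cC$ neither device is available, since functions do not lift along surjections and finite flat modules need not be locally constant. We use instead equations indexed by a projective object, which exist after the presentation is multiplied by a Frobenius kernel (Lemma \ref{Lcut}), and frames (Section \ref{SSfr}). The Frobenius morphism of Section \ref{SSFr} comes from \cite{MZ,CS}.

\section{Preliminaries}\label{SP}

\subsection{Algebras and modules}
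Fix a projective generator $P$ of $\cC$. Then $P\ot X$ is projective for every $X$, and $\omega=\Hom(P,-)$ is a faithful exact functor on $\Ind\cC$ which preserves direct sums. Let $S$ be an ordinary algebra and $M$ an $S$-module in $\Ind\cC$. Then $M$ is finitely generated if and only if $\omega(M)$ is. For an ordinary $S$-module $N$ we have $\omega(N\ot_SM)=N\ot_S\omega(M)$, and also $(N\ot_SM)_0=N\ot_SM_0$ if $N$ is flat.

The following hold for every algebra $A$; see \cite{Co1} and \cite[Section 2]{CS}.
\begin{itemize}
\item[(F1)] $A$ is Noetherian and finite over $A_0$, and $A_0$ is finitely generated. The kernel of $A\to A_\red$ is nilpotent.
\item[(F2)] If $A\to B$ is surjective, every $b\in B_0$ has a power which lifts to $A_0$. The exponent may be taken to be a power of $p$, or $1$ if $p=0$.
\end{itemize}
The first half of (F2) restates (GR). For the second, lift some $(b+z)^n\in B_0[z]$ and take the coefficient of $z^{n-q}$, where $q$ is the $p$-part of $n$. In particular $\one$ is projective if $p=0$.

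Hence $\Spec A_\red\to\Spec A_0$ is a universal homeomorphism. By a \emph{point} we mean a $k$-point. The points of $X=\Spec A$ form a space $|X|$, the maximal spectrum of $A_0$. Neighbourhoods are obtained by inverting an element of $A_0$. An algebra with finitely many points has finite length; we call it \emph{local} if it has exactly one.

Let $\m_x\subset A$ and $\n_x\subset A_0$ be the maximal ideals of a point $x$, and put $k_x=A/\m_x$. For a finitely generated $A$-module $M$ put $\widehat M=M\ot_{A_0}\widehat{A_0}$, the completion being taken at $\n_x$. Since $\m_x^N\subset\n_xA\subset\m_x$ for some $N$, we have
\begin{equation}\label{Ecomp}
\omega(\widehat M)=\varprojlim\omega(M/\m_x^nM).
\end{equation}
We say that $M$ \emph{vanishes at} $x$ if $M=\m_xM$. By Nakayama's lemma for $\omega(M)$ this is equivalent to $\widehat M=0$, and to the vanishing of $M$ near $x$. It follows that a flat morphism is faithfully flat if it is surjective on points.

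Faithfully flat descent holds for modules and algebras, by the Barr--Beck theorem, and flatness and finite generation descend. Hence $T\times_\cX T'$ is an affine scheme for affine schemes $T,T'$ over an algebraic stack $\cX$.

\subsection{Flatness}
Sums of copies of $A\ot P$ are projective and flat $A$-modules, so $\Tor^A$ has its usual properties.

\begin{lemma}\label{Lflat}
\textup{(1)} A module $M$ over an ordinary algebra $S$ is flat if $\omega(M)$ is flat.

\textup{(2)} Let $(D,\m)$ be a local algebra and $E\to B$ a map of flat $D$-algebras. If $B/\m B$ is flat over $E/\m E$, then $B$ is flat over $E$.
\end{lemma}
\begin{proof}
(1) The socle filtration of an $S$-module, taken in $\Ind\cC$, is finite and $S$-stable. Its layers are sums of modules $L\ot N$, with $L$ simple and $N$ an ordinary $S$-module. Now $\Tor_1^S(L\ot N,M)=L\ot\Tor_1^S(N,M)$, and $\omega\Tor_1^S(N,M)=\Tor_1^S(N,\omega(M))=0$.

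(2) We have $\Tor_1^E(E/\m E,B)=\Tor_1^D(k,B)=0$. An $E/\m E$-module $N$ is a quotient of $F=(E/\m E)\ot N$, say with kernel $K$. So $\Tor_1^E(N,B)$ is the kernel of $K\ot_EB\to F\ot_EB$, which is zero by assumption. An arbitrary $E$-module has a finite filtration by powers of $\m$.
\end{proof}

By Part 1, classical flat morphisms and classical flat groupoids remain flat in $\cC$.

\subsection{Frames}\label{SSfr}
Let $Q\ne0$ be a projective object of $\cC$. A \emph{frame} of type $Q$ on a module $E$ over an algebra $D$ is a $D$-linear isomorphism $Q\ot D\to P\ot E$. A framed module is finite and faithfully flat, since $P\ot E$ is, and it has no non-trivial automorphisms.

\begin{lemma}\label{Lfr}
\textup{(1)} Let $Z\to T$ be finite and flat, and $X$ an affine scheme. The functor $T'\mapsto\operatorname{Mor}(Z\times_TT',X)$ is an affine scheme over $T$.

\textup{(2)} The functor which assigns to $D$ the set of isomorphism classes of commutative $D$-algebras with a frame of type $Q$ is an affine scheme.
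\end{lemma}
\begin{proof}
Let $E$ be a finite flat $D$-module. The natural map of internal Homs
\[
\underline{\Hom}_D(M,D)\ot_DE\to\underline{\Hom}_D(M,E)
\]
is an isomorphism for $M=D\ot N$ with $N\in\cC$. By flatness and (F1) it is so for every finitely generated $M$. Taking $M=E$, we see that $E$ has a dual $E^\vee$. Hence the $D'$-linear maps $M\ot_DD'\to E\ot_DD'$ are the $D'$-points of $\Spec\Sym_D(M\ot_DE^\vee)$. Choosing finitely many such maps, and imposing equalities between such maps, therefore leads from an affine scheme to an affine scheme. This proves (1), since $\cO(X)$ is finitely presented.

The functor $E\mapsto P\ot E$ is an equivalence from $\Ind\cC$ to the category of left modules over $P\ot P^*$ \cite[Section 7.8]{EGNO}. So a framed $D$-module is the same as a $D$-linear action of $P\ot P^*$ on $Q\ot D$. By the first paragraph, framed modules form an affine scheme, and so do framed modules with a commutative algebra structure.
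\end{proof}

\subsection{Smooth morphisms}
The following are consequences of Definition \ref{Dsm}.
\begin{itemize}
\item[(S1)] Smooth and \'etale morphisms are flat and stable under base change. If $f$ is smooth, then $\ol f$ and $f_\red$ are smooth in the classical sense. A map $A\to B$ which is \'etale near each point is \'etale, with $S=B_0$.
\item[(S2)] Base change is an equivalence from \'etale $A$-algebras to \'etale $A_\red$-algebras.
\item[(S3)] A smooth morphism has the lifting property along surjections $D'\to D$ with nilpotent kernel, locally on $\Spec D'$.
\end{itemize}
Here (S2) is the topological invariance of the \'etale site, applied to $A_0\to A_\red$. It implies unique lifting for \'etale morphisms, and (S3) follows because $W$ is projective.

We say that $f:X\to Y$ has the \emph{lifting property at} $x$ if, for every surjection $D'\to D$ of local algebras, each element of $X(D)\times_{Y(D)}Y(D')$ centred at $x$ comes from $X(D')$.

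\begin{prop}\label{Psm}
Let $f:X=\Spec B\to Y=\Spec A$ be a morphism, $x\in|X|$, $y=f(x)$ and $W=\m_x/(\m_x^2+\m_yB)$. The following are equivalent:
\begin{itemize}
\item[(a)] $f$ is smooth at $x$;
\item[(b)] $f$ has the lifting property at $x$;
\item[(c)] $\Tor_1^A(k_y,B)$ vanishes at $x$, and the fibre $X_y$ is smooth at $x$.
\end{itemize}
If they hold, then $W$ is projective, and every section $W\to\m_x$ defines a morphism $X\to Y\times\bA_W$ which is \'etale near $x$.
\end{prop}
\begin{proof}
By (S1) and (S3), (a) implies (b) and (c). Assume (b) or (c). In both cases $X_y$ has the lifting property at $x$. Apply it to the square-zero extensions $k\oplus N'\to k\oplus N$ given by an epimorphism $N'\to N$ in $\cC$. This shows that $W$ is projective. A section $W\to\m_x$ gives
\[
g:E=A\ot\Sym W\to B.
\]
Let $e\in|\Spec E|$ be the image of $x$. The maps $g_n:E/\m_e^n\to B/\m_x^n$ are surjective, and by \eqref{Ecomp} so is $\widehat g:\widehat E\to\widehat B$. We claim that $\widehat g$ is an isomorphism.

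Under (b) we argue as in \cite[Proposition 2.5]{Sc}. For $n\ge2$, the $A$-algebra map $B\to k\oplus W=E/(\m_e^2+\m_yE)$ lifts to $\psi:B/\m_x^n\to E/\m_e^n$. The $A$-algebra endomorphism $\psi g_n$ is the identity modulo $\m_e^2+\m_yE$. So it is surjective, and it is bijective since the length is finite. Thus every $g_n$ is bijective, which proves the claim.

Under (c), the case just treated, applied to $X_y$, shows that $\widehat g$ is bijective modulo $\m_y$. Since $\Tor_1^A(k_y,\widehat B)=0$, the kernel $K$ of $\widehat g$ satisfies $K=\m_yK$. Then $K=\m_e^NK\subset\n_eK$. As $\omega(K)$ is finite over $\widehat{E_0}$, we get $K=0$.

Applying $(-)_0$ to $\widehat g$ gives $\widehat{E_0}\simeq\widehat{B_0}$, so $E_0\to B_0$ is \'etale near $x$. The map $E\ot_{E_0}B_0\to B$ of finite $B_0$-modules has completion $\widehat g$, so it is an isomorphism near $x$. Therefore $g$ is \'etale near $x$.
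\end{proof}

A morphism $V\to\cX$ from an affine scheme to an algebraic stack is called \emph{smooth} (resp., \emph{\'etale}) \emph{at} $v$ if for every affine $T\to\cX$, the projection $V\times_\cX T\to T$ is so at all points over $v$.

\begin{lemma}\label{Lopen}
It suffices to check this for one presentation $U\to\cX$ and one point of $V\times_\cX U$ over $v$. The points $v$ with this property form an open set.
\end{lemma}
\begin{proof}
If $A\to A'$ is flat and $y'$ lies over $y$, then
\[
\Tor_1^{A'}(k_{y'},A'\ot_AB)=\Tor_1^A(k_y,B),
\]
and the fibres agree. By Proposition \ref{Psm} (c), smoothness at a point descends along flat base change. So does \'etaleness, which is the case $W=0$. Two points over $v$, one of $V\times_\cX U$ and one of $V\times_\cX T$, come from a point of $V\times_\cX U\times_\cX T$. Base change along $U\times_\cX T\to U$ and descent along the flat morphism $U\times_\cX T\to T$ prove the first assertion.

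Let $V'=V\times_\cX U$, which is faithfully flat over $V$. Let $N\subset V'$ be the reduced closed subscheme where $V'\to U$ fails to have the property. We have shown that $|N|$ is the inverse image of the set $\Sigma$ of points where $V\to\cX$ fails to have it. Let $K$ be the kernel of $\cO(V)\to\cO(N)$. By flatness $K\cO(V')$ is the kernel of $\cO(V')\to\cO(N\times_VV')$. The projection $N\times_VV'\to V'$ has image $|N|$. So every element of $\cO(V')_0$ which vanishes on $|N|$ is nilpotent modulo $K\cO(V')$. Hence the zero set of $K$ has inverse image $|N|$, and equals $\Sigma$.
\end{proof}

\section{Passing to Hopf algebroids}\label{SH}

\subsection{Comodules}
Let $R\rightrightarrows U$ be a presentation of $\cX$. Put $A=\cO(U)$ and $H=\cO(R)$, and let $I$ be the kernel of $A\to A_\red$. Then $(A,H)$ is a flat Hopf algebroid. Quasi-coherent sheaves on $\cX$ are its comodules $\rho:M\to H\ot_AM$. They form an abelian category, and $\Gamma(M)=\Gamma(\cX,M)$ is the object of co-invariants.

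We call the presentation \emph{admissible} if $R_\red\to U_\red$ is smooth in the classical sense. Then
\[
\cX'=[U_\red/R_\red]
\]
is a reduced classical Artin stack. Smooth presentations are admissible by (S1). The presentation of $[X/G]$ given by an affine open covering of $X$ is admissible, with $\cX'=[X_\red/G_\red]$. If the presentation is admissible and $E$ is a comodule algebra, then
\begin{equation}\label{Ered}
(H\ot_AE)_\red=H_\red\ot_{A_\red}E_\red,
\end{equation}
since the right-hand side is smooth over $E_\red$. So the induced presentation of the relative spectrum of $E$ is admissible, and $E_\red$ is a quasi-coherent algebra on $\cX'$.

\begin{prop}\label{PGal}
Suppose that the presentation is \'etale, and that $\cX'=\Spec S$ is an affine scheme. Then $B=\Gamma(A)$ is finitely generated, $A$ is faithfully flat over $B$, and $A\ot_BA\simeq H$. Thus $\cX=\Spec B$.
\end{prop}
\begin{proof}
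By \'etaleness both images of $I$ in $H$ generate the kernel of $H\to H_\red$. So a comodule $M$ has the finite filtration by the subcomodules $I^nM$. Its layers are comodules over $H_\red=A_\red\ot_SA_\red$. By descent they have the form $A_\red\ot_SN$, and their cobar complexes are exact in positive degrees. The cobar complex is an exact functor of $M$, so it is exact in positive degrees for every $M$. Hence $\Gamma$ is exact. It is faithful, because $\Gamma(M/IM)\ne0$ for $M\ne0$.

The ideal $\Gamma(I)$ of $B$ is nilpotent, with quotient $S$. It is finitely generated, since each $\Gamma(I^n/I^{n+1})$ is finite over $S$. So $B$ is finitely generated.

Consider the left adjoint $A\ot_B-$ of $\Gamma$. The unit is an isomorphism on the modules $B\ot N$ with $N\in\Ind\cC$, and hence on all $B$-modules by right exactness. Since $\Gamma$ is faithful and exact, the counit is an isomorphism too. So $A\ot_B-$ is an equivalence, and $A$ is faithfully flat over $B$. The counit for the comodule $H$ is $A\ot_BA\to H$.
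\end{proof}

\subsection{Finiteness of co-invariants}
For a presentation which is not \'etale, $IM$ need not be a subcomodule. The next proof replaces it by a smaller object which is one.

\begin{lemma}\label{Lfin}
Let the presentation be admissible, and let $S\to\Gamma(A)_0$ be a map from an ordinary algebra. Suppose that $\Gamma(\cX',N)$ is finite over $S$ for every classical coherent sheaf $N$ on $\cX'$. Then $\Gamma(M)$ is finite over $S$ for every coherent sheaf $M$ on $\cX$.
\end{lemma}
\begin{proof}
Let $M^+$ be the kernel of the comodule map $M\to H\ot_A(M/IM)$ induced by $\rho$. It is a coherent subcomodule, and applying the counit gives $M^+\subset IM$. Since $\rho$ is trivial on $\Gamma(M)$, we have $\Gamma(M)\cap IM\subset M^+$. So there is an exact sequence
\[
0\to\Gamma(M^+)\to\Gamma(M)\to\Gamma(\cX',M/IM).
\]
The last term is finite over $S$, since $\omega$ takes it to the sections of the classical coherent sheaf $\omega(M/IM)$. Now repeat with $M^+$ in place of $M$. After $n$ steps we reach a subcomodule of $I^nM$, which is zero for large $n$.
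\end{proof}

\subsection{The Frobenius morphism}\label{SSFr}
Assume $p>0$. Given finitely many algebras $A$, choose powers $q_1,q_2$ of $p$ such that $q_1$-th powers in $A_\red$ lift to $A_0$, and nilpotent elements of $A_0$ have $q_2$-th power zero. Put $q=q_1q_2$, and define
\[
\varphi:A_\red\to A_0,\qquad\varphi(a)=\tilde a^{\,q_2},\quad\text{where $\tilde a$ lifts $a^{q_1}$}.
\]
This is a well-defined ring map, which commutes with all algebra maps between the given algebras. Its two composites with $A_0\to A_\red$ are the $q$-th power maps. We may enlarge $q$ at will. Geometrically $\varphi$ is a morphism $\Phi:X\to X_\red^{(q)}$ to the Frobenius twist, extending the relative Frobenius of $X_\red$. For an admissible presentation we obtain a morphism of groupoids, and so $\Phi:\cX\to\cX'^{(q)}$.

\begin{lemma}\label{Lad}
For an admissible presentation, $\cX$ is adequately affine if and only if the classical stack $\cX'$ is.
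\end{lemma}
\begin{proof}
Suppose that $\cX'$ is adequately affine. Let $E\to E'$ be a surjection of comodule algebras, and $b\in\Gamma(E')_0$. By \eqref{Ered}, the image of some $b^n$ in $E'_\red$ lifts to $a\in\Gamma(\cX',E_\red)$. Since $\varphi$ commutes with both maps $E\to H\ot_AE$, the element $\varphi(a)\in E_0$ is co-invariant. Its image in $E'$ is $b^{nq}$.

Conversely, suppose that $\cX$ is adequately affine. Let $E\to E'$ be a surjection of classical algebras on $\cX'$, and $b\in\Gamma(\cX',E')$. Some power $(1\ot b)^n$ in $\Phi^*E'^{(q)}=A\ot_\varphi E'$ lifts to a co-invariant element of $(A\ot_\varphi E)_0$. Reduce this element modulo $I$, and apply the map of comodule algebras $A_\red\ot_\varphi E\to E$, $a\ot c\mapsto ac^q$. The result is a lift of $b^{nq}$.
\end{proof}

\subsection{Classical adequate moduli spaces}
We shall use the following results of Alper \cite{Al} on classical stacks.
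\begin{itemize}
\item[(A1)] Adequately affine morphisms include affine ones and are stable under composition. Over algebraic spaces they are stable under flat base change, and descend along faithfully flat base change. For such a morphism $f$, the relative spectrum of $f_*\cO$ is an adequate moduli space, and its formation commutes with flat base change (Sections 4 and 5).
\item[(A2)] An adequately affine algebraic space is affine (Theorem 4.3.1).
\item[(A3)] An adequate moduli space of a stack of finite type is of finite type, and the direct image preserves coherence (Theorem 6.3.3). It is initial among morphisms to algebraic spaces with affine diagonal (Theorem 7.2.1).
\item[(A4)] Coarse moduli spaces of stacks with finite inertia, and good quotients by reductive groups, are adequate moduli spaces (Sections 8 and 9).
\end{itemize}

\section{Proof of Theorem \ref{TA}}\label{SA}

The proof is in four steps. Steps 1--3 prove Part 1, and Step 4 proves Part 2.

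\subsection{Step 1}
We construct a substitute for a regular sequence.

\begin{lemma}\label{Lcut}
Let $Y$ be a non-empty affine scheme. There are a principal open subscheme $Y^\circ\subset Y$, a non-empty affine scheme $F$, a projective object $W$, and a flat morphism
\[
w:Y^\circ\times F\to\bA_W
\]
whose fibre over $0$ is finite and non-empty.
\end{lemma}
\begin{proof}
By (F1) and Noether normalization, $\cO(Y)$ is finite over a polynomial subalgebra $k[z_1,\dots,z_d]$ of $\cO(Y)_0$. The module $\omega(\cO(Y))$ becomes free when some non-zero polynomial is inverted. After a translation, this polynomial does not vanish at $0$. It defines $Y^\circ$. By Lemma \ref{Lflat} (1), $Y^\circ\to\bA^d$ is flat, and its fibre over $0$ is finite and non-empty. If $p=0$, we take $W=\one^d$ and $F=\Spec k$.

Let $p>0$, and let $W$ be the projective cover of $\one^d$. Then $\bA_W$ is a commutative group under addition, and its reduction is the subgroup $\bA^d$. By (F2) there are $a_i\in(\Sym W)_0$ lifting $z_i^q$, for a power $q$ of $p$. The elements
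\[
\Delta(a_i)-a_i\ot1-1\ot a_i\in(\Sym W\ot\Sym W)_0
\]
are nilpotent. So after raising the $a_i$ to a further power of $p$, we may assume that they are primitive. They then define a homomorphism $a:\bA_W\to\bA^d$ whose restriction to $\bA^d$ is $(z_i)\mapsto(z_i^q)$. Let $F$ be the kernel of $a$; it has a single point.

The addition $\bA^d\times F\to\bA_W$ is the base change along $a$ of that restriction. So it is flat, and bijective on points. We take for $w$ the composite $Y^\circ\times F\to\bA^d\times F\to\bA_W$.
\end{proof}

\subsection{Step 2}
This is the main step.

\begin{prop}\label{Pchart}
For every $x\in\cX(k)$ there are an affine scheme $V$ and a morphism $V\to\cX$ which is smooth at a point $v$ lying over $x$.
\end{prop}
\begin{proof}
Take a presentation $U\to\cX$. For $\xi:T\to\cX$ write $U_\xi=T\times_\cX U$. Apply Lemma \ref{Lcut} to $U_x$, and replace $U$ by $U\times F$, which is again a presentation. We then have a principal open subscheme $O\subset U_x$ and a flat morphism $w:O\to\bA_W$ such that $Z^\circ=w^{-1}(0)$ is finite and non-empty. Put $Q=P\ot\cO(Z^\circ)$.

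Let $V(T)$ be the set of isomorphism classes of the following data: a $T$-scheme $Z$ with a frame of type $Q$ on $\cO(Z)$, and a morphism of groupoids
\[
(Z\times_TZ\rightrightarrows Z)\longrightarrow(R\rightrightarrows U).
\]
By Lemma \ref{Lfr}, $V$ is an affine scheme. Since $Z\to T$ is a covering, such a morphism of groupoids is the same as an object $\xi\in\cX(T)$ together with a $T$-morphism $h:Z\to U_\xi$. This defines $V\to\cX$. The inclusion $Z^\circ\to U_x$, with the identity as frame, is a point $v$ over $x$.

By Proposition \ref{Psm} it remains to verify the lifting property at $v$. Let $(D',\m')\to(D,\m)$ be a surjection of local algebras, and let $\xi'\in\cX(D')$ restrict to $\xi\in\cX(D)$. Suppose given a framed $D$-algebra $E$ and $h:\Spec E\to U_\xi$, which reduce to $v$ modulo $\m$. We must lift these to $D'$.

By (F2) there is a principal open subscheme $\Spec B'\subset U_{\xi'}$ with closed fibre $O$. The algebra $B'$ is flat over $D'$; put $B=B'\ot_{D'}D$. Then $h$ is given by a map $B\to E$, which is surjective because it is so modulo $\m$. Let $J$ be its kernel. Since $E$ is flat over $D$, the quotient $J/\m J$ is the ideal of $Z^\circ$ in $O$. This ideal is generated by the image of $w^*:W\to\cO(O)$.

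As $W$ is projective, $w^*$ lifts to a morphism $W\to J$, whose image generates $J$. This lifts further to $W\to B'$. The resulting map
\[
D'\ot\Sym W\to B'
\]
is flat by Lemma \ref{Lflat} (2). Therefore $E'=B'\ot_{\Sym W}k$ is flat over $D'$. It has finite length, it satisfies $E'\ot_{D'}D=E$, and $\Spec E'\to U_{\xi'}$ lifts $h$.

Finally, as $Q$ is projective, the frame of $E$ lifts to a map $Q\ot D'\to P\ot E'$. This is an isomorphism, since it is one modulo $\m'$ and its target is flat.
\end{proof}

\subsection{Step 3}
By Lemma \ref{Lopen} we may shrink each $V$ so that $V\to\cX$ is smooth everywhere. Fix one presentation $U\to\cX$. By (S1) the images of the morphisms $V\times_\cX U\to U$ are open, and finitely many of them cover $|U|$. Let $V$ now denote the disjoint union of the corresponding schemes. Then $V\to\cX$ is smooth and faithfully flat, so $V\times_\cX V\rightrightarrows V$ is a smooth presentation.

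Classical coverings are coverings in $\cC$, so $\ol\cX$ is a stack. For an ordinary affine scheme $T\to\cX$, the fibre product $\ol V\times_{\ol\cX}T$ is the body of $V\times_\cX T$. It is affine, and by (S1) it is smooth and surjective over $T$. Thus $\ol\cX$ is a classical Artin stack with the smooth presentation $\ol V$. This proves Part 1. It also shows that $\cX'=\cX_\red$ for every smooth presentation.

\subsection{Step 4}
Suppose that $\cX$ has trivial stabilizers. Let $R\rightrightarrows U$ be a smooth presentation, $u\in|U|$, and $e\in|R|$ the identity arrow at $u$. Let $W$ be the cotangent object of $s^{-1}(u)$ at $e$; it is projective by Proposition \ref{Psm}.

The morphism $t:s^{-1}(u)\to U$ is a monomorphism. Evaluating it on the algebras $k\oplus N$, we see that $t^*:\m_u\to W$ is an epimorphism. A section of it defines $w:U\to\bA_W$, and
\[
(s,wt):R\to U\times\bA_W
\]
is \'etale near $e$ by Proposition \ref{Psm}. Put $U'=w^{-1}(0)$. By base change, $U\times_\cX U'\to U$ is \'etale near $e$. So $U'\to\cX$ is \'etale near $u$, by Lemma \ref{Lopen}. As in Step 3, finitely many such neighbourhoods give an \'etale presentation. Thus $\cX$ is an algebraic space.

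If $\cX_\red$ is affine, then so is $\cX$, by Proposition \ref{PGal}; the converse is clear. The open substacks of $\cX$ and those of $\cX_\red$ both correspond to the $R$-stable open subsets of $|U|$. The assertion on schemes follows. This proves Theorem \ref{TA}.

\begin{proof}[Proof of Corollary \ref{CA}]
The stack $\cX=[X/G]=X/G$ has trivial stabilizers, so it is an algebraic space. The group $G_\red$ acts freely on $X_\red$, so $\cX'=X_\red/G_\red$ is a classical algebraic space. The open subspaces of $\cX'$ and of $\cX_\red$ both correspond to the $G(k)$-stable open subsets of $|X|$. Hence it suffices to show that $\cX'$ is affine if and only if $\cX_\red$ is. If $p=0$, then $G$ is smooth \cite[Remark 3.13]{MOT}, and the two coincide. If $p>0$, then by Lemma \ref{Lad} and (A2), each of them is affine exactly when $\cX$ is adequately affine.
\end{proof}

\section{Proof of Theorem \ref{TB}}\label{SB}

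Assume $p>0$ and fix an admissible presentation. We prove the theorem with $\cX'$ in place of $\cX_\red$. By Theorem \ref{TA} (1) this covers both of its versions.

\subsection{Step 1}
Let $\cX\to Y$ be an adequate moduli space, with $\Spec B\to Y$ as in the definition. The base change of $\cX'\to Y_\red$ to $\Spec B_\red$ is $(\cX\times_Y\Spec B)'$. It is adequately affine by Lemma \ref{Lad}. By (A1), $\cX'$ has an adequate moduli space.

\subsection{Step 2}
Conversely, let $\cX'\to Z$ be an adequate moduli space. By (A3), $Z$ is of finite type. It has affine diagonal. Indeed, let $Z_1\to Z$ be an \'etale covering by an affine scheme, and $\cX'_1=\cX'\times_ZZ_1$. The stack $\cX_1'\times_{\cX'}\cX_1'$ is affine over $\cX_1'\times\cX_1'$, so it is adequately affine. Its adequate moduli space, the separated space $Z_1\times_ZZ_1$, is therefore affine by (A1) and (A3).

We may thus regard $Z^{(q)}$ as an algebraic space in $\cC$. Consider
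\[
f:\cX\overset{\Phi}{\longrightarrow}\cX'^{(q)}\longrightarrow Z^{(q)}.
\]
Let $\Spec S\to Z^{(q)}$ be \'etale. Denote by $\cX_S$ its pull-back along $f$, and by $Z_S$ its pull-back along the relative Frobenius $Z\to Z^{(q)}$. Then $Z_S$ is finite over $S$, and it is the adequate moduli space of $(\cX_S)'=\cX'\times_ZZ_S$.

By Lemma \ref{Lad}, $\cX_S$ is adequately affine. By (A3) and Lemma \ref{Lfin}, $\Gamma(\cX_S,M)$ is finite over $S$ for every coherent $M$. In particular $B_S=\Gamma(\cX_S,\cO)$ is a finite $S$-algebra. Co-invariants commute with flat base change in $S$. So the schemes $\Spec B_S$ descend to an algebraic space $Y$, finite over $Z^{(q)}$, and $f$ factors through an adequate moduli space $\pi:\cX\to Y$ which satisfies (2). Since $Y$ is the relative spectrum of $f_*\cO_\cX$, it does not change when $q$ is enlarged.

The restriction $B_S\to\Gamma((\cX_S)',\cO)=\cO(Z_S)$ has nilpotent kernel and reduced target. So the relative Frobenius of $Z_S$ factors as
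\[
S\to(B_S)_\red\hookrightarrow\cO(Z_S).
\]
Hence $Z\to Y_\red$ is a finite universal homeomorphism. The rest of (3) follows because $Z\to Y$ and $Y\to Z^{(q)}$ are both affine.

\subsection{Step 3}
To prove (1), let $g:\cX\to T$ be a morphism to an algebraic space with an \'etale presentation $T_2\rightrightarrows T_1$. The morphism
\[
T_2\to T_1\times_{(T_1)_\red^{(q)}}(T_2)_\red^{(q)}
\]
of \'etale $T_1$-schemes is bijective on points, so it is an isomorphism by (S2). Hence $\Phi:T\to T_\red^{(q)}$ pulls back to $T_1\to(T_1)_\red^{(q)}$, and is affine.

By (A3) the restriction $\cX'\to T_\red$ of $g$ factors through $Z$. By the naturality of $\varphi$, applied to the presentation $U\times_TT_1$ of $\cX$, the composite $\Phi g$ then factors through $f$ for large $q$. So $g$ induces a $Z^{(q)}$-morphism
\[
\cX\to T\times_{T_\red^{(q)}}Z^{(q)}.
\]
Its target is affine over $Z^{(q)}$, so it factors through $Y$. Thus $g$ factors through $\pi$.

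The equalizer of two such factorizations is an affine monomorphism into $Y$ through which $\pi$ factors. Since $\pi_*\cO_\cX=\cO_Y$, it has a section, and so it is all of $Y$. This proves Theorem \ref{TB}.

\begin{proof}[Proof of Corollary \ref{CB}]
(1) The classical stack $\cX_\red$ has finite inertia and the same $k$-points as $\cX$. It has a coarse moduli space by \cite{KM}, and we apply (A4) and the theorem.

(2) By (A4) and the theorem, $[X/G]$ has an adequate moduli space $Y$ which is a scheme. The inverse image in $X$ of an affine open subscheme of $Y$ has affine reduction. So it is affine, by Theorem \ref{TA} (2).
\end{proof}

The theorem also produces quotients by groups which are not reductive.

\begin{example}
Let $\Lambda$ be a finitely generated associative algebra in $\Ind\cC$. Let $\mathcal M$ be the stack of $\Lambda\ot D$-modules which locally admit a frame of type $Q$. By the proof of Lemma \ref{Lfr}, it is the quotient of an affine scheme by $\mathrm{GL}(Q)$. The reduction $\operatorname{Aut}(Q)$ of this group is in general not reductive.

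For ordinary $D$, however, $\omega$ identifies $\Lambda\ot D$-modules with right modules over $\Lambda'\ot D$, where $\Lambda'=\operatorname{End}_\Lambda(\Lambda\ot P)$ is a finitely generated $k$-algebra. By Lemma \ref{Lflat} (1), finite flat modules correspond to finite projective ones, and a frame of a fibre extends to a neighbourhood. So $\ol{\mathcal M}$ is open and closed in the stack of finite-dimensional $\Lambda'$-modules. It is therefore a finite disjoint union of quotients of affine schemes by groups $\mathrm{GL}_N$. By Theorem \ref{TB}, $\mathcal M$ has an affine moduli space. Its points are the semisimple $\Lambda$-modules $E$ with $P\ot E\simeq Q$.
\end{example}

\section{Proof of Theorem \ref{TC}}\label{SC}

Let $BG=[\Spec k/G]$ be the stack of $G$-torsors.

\subsection{Step 1}
By Theorem \ref{TA} (1), $\ol{BG}$ is a classical Artin stack of finite type. Every torsor over $k$ has a point. So $\ol{BG}$ has a single $k$-point up to isomorphism, with automorphism group scheme $\ol G$. Its reduction is thus the residual gerbe at that point, which is the classical stack $B\ol G$. A morphism from a reduced ordinary scheme factors uniquely through the reduction. This proves Part 1.

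\subsection{Step 2}
Assume (a). By Lemma \ref{Lopen}, $\Spec k\to BG$ is smooth, so every torsor $X\to Y$ is smooth. Then $X_\red\to Y_\red$ has sections \'etale locally. By (S2) and (S3) these lift locally, so $X$ is \'etale locally trivial.

Let $D'\to D$ be a surjection of algebras with square-zero kernel $J$. By (S2), both have the \'etale site of the ordinary affine scheme $\Spec D'_0$. Let $X$ be a torsor over $D$. Its lifts to $D'$ exist locally. Any two are locally isomorphic as lifts, because they are locally trivial and $G(D')\to G(D)$ is locally surjective. So the lifts form a gerbe.

Let $\m$ be the augmentation ideal of $\cO(G)$. The band of the gerbe is the twist by $X$ of the abelian sheaf
\[
\operatorname{Ker}\big(G(D')\to G(D)\big)=\Hom(\m/\m^2,J).
\]
This $D'_0$-module is compatible with \'etale base change, and $G(D)$ acts on it linearly by conjugation. Hence the band is a quasi-coherent sheaf on $\Spec D_0'$, and its first and second \'etale cohomology groups vanish. So $X$ has exactly one lift up to isomorphism. Induction on the powers of the ideal of $Y_\red$, together with Part 1, proves (b).

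Moreover $\ol X\to\ol Y$ is smooth and surjective, so it is a classical $\ol G$-torsor. The bijection in (b) factors as
\[
H^1(Y,G)\to H^1_{\mathrm{cl}}(\ol Y,\ol G)\to H^1_{\mathrm{cl}}(Y_\red,\ol G).
\]
The second arrow is bijective, by (b) for the category of vector spaces. So the first is bijective too.

\subsection{Step 3}
Clearly (b) implies (c). Assume (c). By Theorem \ref{TA} (1) there is a smooth presentation $V\to BG$. The corresponding torsor $X=V\times_{BG}\Spec k$ over $V$ is smooth over $k$. Choose $x\in|X|$, with image $v\in|V|$.

Let $D'\to D$ be a surjection of local algebras, and $g\in G(D)$. Lift $xg\in X(D)$ to $x'\in X(D')$. The image $v'\in V(D')$ of $x'$ factors through $\Spec\cO(V)/\m_v^n$ for some $n$. By (c), $X$ has a section $\sigma$ over this scheme, and after a translation we may assume $\sigma(v)=x$. Write $x'=\sigma(v')g'$ with $g'\in G(D')$. Over $D$ the point $v'$ becomes the constant point $v$, so $g'$ lifts $g$. Thus $G$ has the lifting property at every point, and it is smooth by Proposition \ref{Psm}. This proves Theorem \ref{TC}.

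\end{document}
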